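\documentclass[pra,a4paper,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{Concatenated tensor network states of nearly optimal height for time evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a doubly logarithmic factor, how many layers a concatenated tensor network state needs in order to describe time evolution. For any time-independent nearest-neighbor Hamiltonian on a $\nu$-dimensional lattice of $N$ sites, we construct a $(\nu+1)$-dimensional network of constant bond dimension that reproduces $e^{-iHt}$ with error $\epsilon$ in operator norm. It has $(t+L^{1/(\nu+1)})\,{\rm polylog}\,L$ layers, where $L=\ln(Nt/\epsilon)$ is assumed not to exceed the side length of the lattice. A free-fermion example shows that both terms are necessary. At fixed time, the number of layers is polynomially smaller than the depth that local unitary circuits require in the worst case. For chains, the number of parameters per site is exponentially smaller than for the optimal matrix product operator. The network sums over histories, and divides each history recursively along cuts that depend on the history itself. The same method represents polynomials of degree $K$ in the Hamiltonian exactly, with about $K^{1/(\nu+1)}$ layers.
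\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

To store a quantum many-body state on a classical computer, one needs a description with few parameters. Matrix product states (MPS) \cite{FNW} and projected entangled pair states (PEPS) \cite{VC} provide one for weakly entangled states. They fail after a quench, where the entanglement typically grows in proportion to the time $t$ and the bond dimension therefore grows exponentially \cite{SWVC08}. H\"ubener, Nebendahl and D\"ur \cite{HND} proposed to replace every tensor of such a state by a column of $M$ tensors of small dimension. The resulting concatenated tensor network states (CTS) carry entanglement of order $M$ across each bond and have only $O(M)$ parameters per site. By inserting a Suzuki-Trotter circuit into the network, these authors showed that a height $M=O(t^2/\epsilon)$ describes the evolution of a spin chain with error $\epsilon$. The dependence on the number $N$ of sites was left implicit. It is natural to ask how small $M$ can be.

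Later work approaches this question from two sides. Let $L=\ln(Nt/\epsilon)$. On one side, every nearest-neighbor circuit is a CTS with height proportional to its depth. Haah, Hastings, Kothari and Low \cite{HHKL}, building on Osborne \cite{Osb}, obtained depth $t\,{\rm poly}(L)$. Shen \emph{et al.} \cite{Shen} reduced this to $O(tL)$, and Ref.~\cite{Senge} reports $O(tL^\eta+L\ln L)$ for every fixed $\eta>0$. Circuits cannot do much better in $L$, since depth $\Omega(\ln N/\ln\ln N)$ is necessary already at constant time and error \cite{Shen}. On the other side, matrix product operators (MPO) have a milder dependence on the accuracy. Improving on Kuwahara, Alhambra and Anshu \cite{KAA}, Mackay, Kim, Vu and Kuwahara \cite{MKVK} showed that the logarithm of the bond dimension can be taken to be $t+\sqrt L$, up to logarithmic factors. They also showed that the exponent $1/2$ is optimal for short-range interactions. The number of parameters per site of such an MPO, however, is exponential in $t+\sqrt L$.

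Here we show that a CTS combines the advantages of both. For a chain, constant bond dimension and
\[
M=(t+\sqrt L)\,{\rm polylog}\,L
\]
suffice. The large tensors of a nearly optimal MPO can thus be decomposed into small ones at essentially the least cost that their bond dimension permits. At fixed time the error falls as $N\exp(-M^2/{\rm polylog}\,M)$, whereas the construction of Ref.~\cite{HND} gives an error proportional to $1/M$. In $\nu$ dimensions the square root becomes $L^{1/(\nu+1)}$. In every dimension the height is optimal up to the factor ${\rm polylog}\,L$, which is a power of $\ln\ln(Nt/\epsilon)$.

Several ingredients are known. Cutting a product of local terms where few of them cross is the idea behind the Schmidt rank bounds of Arad, Kitaev, Landau and Vazirani \cite{AKLV} and of Refs.~\cite{KAA,MKVK}. It has a classical analogue in Paterson's simulation of Turing machines \cite{Pat}. We also use the block decomposition of Refs.~\cite{Osb,HHKL}, extrapolation in the Trotter step \cite{Chin,CW}, shifted grids of cuts \cite{Baker}, and recursive layouts in the spirit of VLSI design \cite{BL}. The new element is a single fixed network that cuts every term of the expansion recursively, in space and in time, and counts each term exactly once.

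Section~\ref{sec:cts} defines the networks and collects three tools for building them. Section~\ref{sec:prop} states the upper and lower bounds and proves them. Section~\ref{sec:app} treats polynomials of the Hamiltonian and compares the result with MPO and circuits. The appendices contain the routing arguments and a free-fermion calculation.

\section{Concatenated tensor networks}\label{sec:cts}

\subsection{MPS, PEPS and CTS}

We consider $N=n^\nu$ systems of dimension $d\ge2$ on the lattice $\Lambda=\{0,\dots,n-1\}^\nu$, with $n\ge2$. Throughout, constants depend only on $\nu$ and $d$.

A CTS of \emph{height} $M$ and bond dimension $D$ has one tensor at each point of a grid of $M$ copies of $\Lambda$, stacked in an additional, vertical direction. Neighboring tensors share an index of dimension at most $D$. The tensors of the top layer carry the open indices $\sigma_x\in\{1,\dots,d\}$. For $M=1$ this is an MPS or a PEPS. If the bottom layer has open indices too, the network describes an operator. Applying this operator to a product state gives a CTS with the same $M$ and $D$.

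\subsection{Networks with long wires}\label{sec:tools}

It is convenient to design a network first and to place it on the grid afterwards. We use tensors with a bounded number of indices of bounded dimension, and we call a shared index a \emph{wire}. A \emph{layout} assigns a grid point to each tensor and a grid path to each wire. The open indices of site $x$ must lie on the vertical line over $x$. The layout has \emph{load} $C$ if each point holds at most $C$ tensors and each edge is traversed at most $C$ times.

A layout of bounded load is a network of the above form with bounded $D$. One multiplies the tensors at each point, includes Kronecker deltas for the wires that pass through, and leads the open indices vertically to the top and bottom. Any layout can be shrunk by a factor $f$ in all directions by merging points, which multiplies the load by $O(f^{\nu+1})$. We need three further facts.

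\begin{itemize}
\item[(F1)] \emph{Tests.} Suppose that a multitape Turing machine decides a condition on bit strings of a given length in $\Theta$ steps. Then there is a network of $O(\Theta\log\Theta)$ tensors, with these bits as open indices, whose value is $1$ if the condition holds and $0$ otherwise.
\item[(F2)] \emph{Routing.} Consider wires between points of a cube in the $(\nu+1)$-dimensional grid, with at most $C$ endpoints on each vertical line. They can be routed inside the cube with load $O(C)$.
\item[(F3)] \emph{Folding.} Consider a layout of load $C$ and height $h$ that extends at most $O(n)$ beyond $\Lambda$. If $C^\nu h=O(n)$, the same network has a layout over $\Lambda$ with load $O(1)$ and height $O(C^{\nu+1}h)$.
\end{itemize}

For (F1), the machine is simulated by a Boolean circuit with $O(\Theta\log\Theta)$ gates \cite{PF}. We replace each gate by the indicator tensor of its truth table, implement fan-out by copy tensors, and fix the output to $1$. The inputs determine all inner wires, so the contraction has at most one nonzero term. Facts (F2) and (F3) are proved in Appendix~\ref{app:layout}.

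We will also attach weights to bits. The one-index tensor $(1,g)$ multiplies the value of the network by $g$ if its bit is set. A factor $g^m$, with $m$ given in binary, thus needs one tensor $(1,g^{2^i})$ for the $i$th bit of $m$.

\section{Properties of concatenated tensor network states}\label{sec:prop}

Let $H=\sum_b h_b$, where $b$ runs over the nearest-neighbor bonds of $\Lambda$. The terms are Hermitian and time independent, satisfy $\|h_b\|\le1$, and are otherwise arbitrary. Let
\[
t\ge1,\qquad 0<\epsilon\le\tfrac12,\qquad L=\ln(Nt/\epsilon)\le n .
\]
The last condition excludes only errors that are exponentially small in $n$ and times that are exponentially long. We show that there is a constant $c$ for which the following statements hold.
\begin{itemize}
\item[(A)] For every such $H$ there is a network $\tilde U$ of bond dimension $D\le c$ and height
\begin{equation}\label{upper}
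M\le c\,\big(t+L^{1/(\nu+1)}\big)\,(\ln 2L)^c
\end{equation}
with $\|\tilde U-e^{-iHt}\|\le\epsilon$. In particular, every time-evolved product state is within $\epsilon$ of a CTS of this size.
\item[(B)] If $t\le n$, there are such a Hamiltonian $H$ and a product state $\psi_0$ for which every CTS $\phi$ with $D\ge2$ and $\|\phi-e^{-iHt}\psi_0\|\le\epsilon$ satisfies
\begin{equation}\label{lower}
M\log_2D\ge c^{-1}\Big[t+\big(L/\ln 2L\big)^{1/(\nu+1)}\Big].
\end{equation}
\end{itemize}
Statement (A) is the main result. We write $\PP$ for any quantity bounded by a constant times a constant power of $\ln2L$. Its value may change from one occurrence to the next.

\subsection{Description of time evolution}\label{sec:time}

Put $w=\lceil L^{1/(\nu+1)}\rceil$. We will see that, during a time $w$, only $O(w^{\nu+1})$ interactions have to be kept in each region of side $w$. This is the number of points in a cube of side $w$ of the network. The difficulty is that the interactions need not be spread evenly. They may all act on two adjacent bonds, and a network that identifies its vertical direction with time then has no room for them. We therefore divide each term of the expansion into pieces with about equally many interactions, and hand these pieces to identical smaller networks.

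\subsubsection{Reduction to blocks}

We divide $t$ into $T=\lceil t/w\rceil$ equal steps of length $\tau\le w$. We add idle sites until the side of the lattice is a multiple of $w$, which at most doubles it. The lattice is then tiled by cubes of side $w$, called \emph{windows}.

We recall the decomposition of Refs.~\cite{Osb,HHKL}, because we need it for steps of nonconstant length. Let $\ell$ be a multiple of $w$, and let $H'$ be any partial sum of $H$. Let $V_0$ and $V_1$ be the sums of those terms of $H'$ that cross a plane $x_1=r\ell-1/2$ with $r$ even and odd, respectively. For either sign of $\tau$,
\begin{equation}\label{blocks}
\big\|e^{-i\tau H'}-e^{-i\tau(H'-V_0)}\,e^{i\tau(H'-V_0-V_1)}\,e^{-i\tau(H'-V_1)}\big\|
=O\big(w^2N^2e^{vw-\ell}\big),
\end{equation}
where $v$ is a constant.

To see this, multiply both operators from the left by $e^{i\tau(H'-V_0)}$. They become the evolutions generated by $e^{isA}V_0e^{-isA}$, with $A=H'-V_0$ and $A=H'-V_0-V_1$, respectively. For every partial sum $A$ of $H$, the Lieb-Robinson bound \cite{LR,NS} gives
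\[
\big\|[e^{isA}h_be^{-isA},h_{b'}]\big\|\le v\,e^{v|s|-{\rm dist}(b,b')}.
\]
The terms of $V_0$ and $V_1$ are at least $\ell-1$ apart. By Duhamel's formula the two generators therefore differ by $O(wN^2e^{vw-\ell})$. Integration over $s$ gives Eq.~\eqref{blocks}.

We apply Eq.~\eqref{blocks} in each direction in turn. One time step becomes a product of $3^\nu$ factors, each a tensor product of operators $e^{\mp i\tau H_Y}$. Here $Y$ is a rectangular \emph{block} of windows with sides at most $2\ell$, and $H_Y$ is a partial sum of $H$ supported in $Y$. For any constant $\kappa$, some $\ell=O(L)$ makes the error of one step at most $e^{-\kappa L}$.

Suppose that each block exponential is also approximated to within $e^{-\kappa L}$. The total error is then at most
\[
Te^{-\kappa L}+(1+e^{-\kappa L})^{O(NT)}-1,
\]
which is below $\epsilon$ for a sufficiently large constant $\kappa$. From now on we fix one block $Y$, consisting of $p=O(L^\nu)$ windows. We absorb the sign into $\tau$ and set the omitted terms $h_b$ to zero.

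\subsubsection{Limiting the number of interactions}

We assign each bond of $Y$ to the window that contains its lower end. Let $H_W$ be the sum of the terms assigned to window $W$, so that $\|H_W\|\le\nu w^\nu$. Consider the entire function
\[
F(z)=\exp\Big(-i\tau\sum_Wz_WH_W\Big),\qquad
\|F(z)\|\le\exp\Big(\nu w^{\nu+1}\sum_W|{\rm Im}\,z_W|\Big).
\]
Let $G$ be the sum, at $z=(1,\dots,1)$, of all terms of its power series that have degree at most $K$ in each variable.

For a set $\mathcal S$ of windows, let $F_{\mathcal S}$ be the corresponding sum of the terms that have degree greater than $K$ in every $z_W$ with $W\in\mathcal S$. We apply Cauchy's estimate on the circles $|z_W|=2$ for $W\in\mathcal S$, keeping the other variables equal to $1$. This gives $\|F_{\mathcal S}\|\le\delta^{|\mathcal S|}$ with $\delta=2^{-K}e^{2\nu w^{\nu+1}}$. By inclusion and exclusion, $G=\sum_{\mathcal S}(-1)^{|\mathcal S|}F_{\mathcal S}$, and hence
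\[
\|G-e^{-i\tau H_Y}\|\le(1+\delta)^p-1 .
\]
Since $w^{\nu+1}\ge L$, we can choose
\begin{equation}\label{K}
K=O(w^{\nu+1})
\end{equation}
so that this is at most $e^{-\kappa L}$. No further approximation will be made. It remains to represent
\begin{equation}\label{G}
G=\sum_{k}\frac{(-i\tau)^k}{k!}\sum_{b_1,\dots,b_k}h_{b_k}\cdots h_{b_1}
\end{equation}
exactly. The inner sum runs over the words with at most $K$ bonds in each window, so $k\le pK$.

\subsubsection{Interpretation as a sum over histories}

Number the bonds of $Y$ from $1$ to $E$. For an integer $R\ge1$, we call the numbers $s=1,\dots,RE$ \emph{stamps}, and associate with $s$ the bond $b\equiv s\pmod E$. This describes $R$ consecutive sweeps through the bonds.

Let a word $b_1\dots b_k$ have $A$ ascents $b_i<b_{i+1}$. An increasing sequence of stamps that spells this word is given by its sweep numbers. These must increase weakly at the ascents and strictly elsewhere, so there are $\binom{R+A}{k}$ such sequences. The quantity $R^{-k}\binom{R+A}{k}$ is a polynomial in $1/R$ of degree at most $k$, with constant term $1/k!$. With $Q=pK+1$, Lagrange interpolation therefore gives
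\begin{equation}\label{rich}
\frac1{k!}=\sum_{R=1}^{Q}\gamma_R\,R^{-k}\binom{R+A}{k},\qquad
\gamma_R=\prod_{\substack{R'=1\\R'\ne R}}^Q\frac{R}{R-R'},
\end{equation}
for every word in Eq.~\eqref{G}.

Next we expand $-i\tau h_b=\sum_\mu g_{b\mu}\ket{\mu_{\rm out}}\bra{\mu_{\rm in}}$, where $\mu$ runs over the $d^4$ pairs of two-site basis states. An \emph{event} is a pair $(s,\mu)$. It acts on the bond of $s$, requires the values $\mu_{\rm in}$ there, and replaces them by $\mu_{\rm out}$. A \emph{history} from $\sigma$ to $\sigma'$ is a set of events with distinct stamps which, read in increasing order, lead each site $x$ from $\sigma_x$ to $\sigma'_x$. Its \emph{census} $m=(m_{b\mu})$ records the number of events of each type on each bond, and $|m|$ is their total number.

Inserting Eq.~\eqref{rich} into Eq.~\eqref{G}, we obtain
\begin{equation}\label{hist}
\bra{\sigma'}G\ket{\sigma}=\sum_{R=1}^Q\sum_m\gamma_R\,R^{-|m|}\prod_{b,\mu}g_{b\mu}^{\,m_{b\mu}}\;\mathcal N(R,m,\sigma,\sigma').
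\end{equation}
Here $m$ runs over the censuses with at most $K$ events in each window. The number $\mathcal N$ counts the histories from $\sigma$ to $\sigma'$ with census $m$ and stamps at most $RE$.

The weight of a history now depends only on $R$ and its census, so what remains is a counting problem. Moreover, $Q$ and $E$ are polynomial in $L$. Every stamp, count and coordinate within $Y$ therefore has only $O(\ln2L)$ bits.

\subsubsection{A concatenated network that counts histories}\label{sec:count}

A \emph{box} $\beta$ specifies a region of space and time, together with what can be seen of a history from outside this region. It consists of
\begin{itemize}
\item a set $X\subseteq Y$ and an interval $I=(s_0,s_1]\subseteq(0,QE]$ of stamps, with integers $s_0\le s_1$;
\item an initial and a final configuration on $X$;
\item a set of \emph{side events}, with distinct stamps in $I$, on bonds that have exactly one end in $X$;
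\item a census for the bonds that have both ends in $X$, and a number $s_*\in I\cup\{0\}$.
\end{itemize}
A \emph{filling} of $\beta$ is a set of \emph{inner events}, on bonds with both ends in $X$ and with distinct stamps in $I$. It must have the given census, and its largest stamp must be $s_*$ (with $s_*=0$ for the empty set). Together with the side events, it must lead each site of $X$ from its initial to its final value. Let $Z(\beta)$ be the number of fillings.

Let $B=\lceil\ln2L\rceil+1$ and
\[
a_j=B^j,\qquad k_j=B^{(\nu+1)j},\qquad u_j=B^{\nu j+1}.
\]
A box has \emph{level} $j$ if $X$ fits into a cube of $a_j$ sites per side, the census counts at most $k_j$ events, and there are at most $u_j$ side events. We need the levels up to the first $J$ with $B^J\ge c_0w$, where the constant $c_0$ is fixed in Sec.~\ref{sec:assembly}. Thus $J=O(B)$ and $B^J=O(Bw)$. A box of level $j$ has a unique code of $\PP B^{\nu j}$ bits, made of sorted lists padded to a fixed length. The central step is the following statement.

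\medskip
\noindent\emph{For each $j\le J$ there is a network $\mathcal T_j$ whose value on the code of any box $\beta$ of level $j$ is $Z(\beta)$. It has a layout of load $\PP$ in a cube of side $(B+4)^j$, with its open indices on the bottom face.}
\medskip

At level $0$ there is at most one site and no inner event. Then $Z(\beta)\in\{0,1\}$ is decided by a test on $\PP$ bits, which we place at a single point. For $j\ge1$ we divide each filling of $\beta$ in a canonical way.

\emph{Division in space.} For $\rho=0,\dots,a_{j-1}-1$, consider the planes $x_i\equiv\rho+1/2\pmod{a_{j-1}}$, for $i=1,\dots,\nu$. Each bond crosses these planes for exactly one $\rho$. We take the least $\rho$ that minimizes the number of inner events on crossing bonds, and call these events \emph{cut events}. There are at most $k_j/a_{j-1}$ of them, and $\rho$ depends only on the census. The planes split $X$ into at most $(B+1)^\nu$ nonempty \emph{parts}, each of which fits into a cube of side $a_{j-1}$. A cut event is a side event of two parts. A side event of $\beta$ is a side event of one part.

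\emph{Division in time.} For each part, we read the events that touch it in increasing order. As soon as the current \emph{piece} contains $k_{j-1}$ inner events or $u_{j-1}$ side events of this part, we close it at the stamp just read and begin a new piece. The remainder of $I$, which may be empty, forms the final piece of the part.

Each piece, with the configurations at its two ends, is a box of level $j-1$ with a filling. We count separately the pieces closed by inner events, those closed by side events, and the final ones. Their total number is at most
\begin{equation}\label{pieces}
\frac{k_j}{k_{j-1}}+\frac{u_j+2k_j/a_{j-1}}{u_{j-1}}+(B+1)^\nu
=B^{\nu+1}+3B^\nu+(B+1)^\nu\le(B+4)^{\nu+1}.
\end{equation}
We list the pieces by part, in lexicographic order, and within each part by time. We pad the list to exactly $(B+4)^{\nu+1}$ entries with copies of a fixed box that has $X=\emptyset$ and $Z=1$.

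\emph{Verification.} Whether a list $\beta_1,\beta_2,\dots$ is the canonical one can be decided without seeing the fillings. Let $\chi_j(\beta;\beta_1,\beta_2,\dots)$ be $1$ if the following conditions hold, and $0$ otherwise.
\begin{enumerate}
\item[(i)] The $\beta_i$ are valid codes of level $j-1$, ordered and padded as above. Their sets of sites are the parts determined by the census of $\beta$. The intervals belonging to each part are consecutive and cover $I$.
\item[(ii)] Within each part, the final configuration of a piece is the initial configuration of the next. The first and last configurations agree with those of $\beta$.
\item[(iii)] The side events listed on bonds that leave $X$ are exactly those of $\beta$. Any two parts list the same events on the bonds between them. These are the cut events.
\item[(iv)] The census and the number $s_*$ of $\beta$ are those obtained by combining the pieces and the cut events, with each cut event counted once.
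\item[(v)] A final piece has fewer than $k_{j-1}$ inner events and fewer than $u_{j-1}$ side events. Every other piece reaches exactly one of these two limits, and its last event of that kind has the right end of its interval as stamp.
\end{enumerate}
Condition (v) uses only the codes, since the last inner stamp of a piece is its number $s_*$.

The canonical division of a filling satisfies (i)--(v). Conversely, take an accepted list and one filling of each $\beta_i$, and form the union of these fillings with the cut events. Its stamps are distinct, because a stamp determines its bond and the intervals of one part are disjoint. By (i)--(iv), the union is a filling of $\beta$. Its canonical division has the parts in (i), since these depend only on the census. By (v), the division in time closes the pieces one after another exactly at the listed stamps. It therefore returns the list and the fillings that we started from. The two maps are inverse to each other, and so
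\begin{equation}\label{rec}
Z(\beta)=\sum_{\beta_1,\beta_2,\dots}\chi_j(\beta;\beta_1,\beta_2,\dots)\prod_iZ(\beta_i).
\end{equation}

Equation~\eqref{rec} defines $\mathcal T_j$. It consists of the test $\chi_j$ with a copy of $\mathcal T_{j-1}$ attached to each code $\beta_i$. The values of $\mathcal T_{j-1}$ on invalid codes are irrelevant, by (i).

\emph{Size and layout.} The choice of $\rho$ and conditions (i)--(v) require $\PP$ sorts and scans of lists that have $\PP B^{\nu j}$ entries of $\PP$ bits each. With merge sort this takes $\PP B^{\nu j}$ steps on a multitape Turing machine. By (F1), the test has $\PP B^{\nu j}$ tensors, uniformly in $j$.

A cube of side $(B+4)^j$ consists of $(B+4)^{\nu+1}$ subcubes, and we put one copy of $\mathcal T_{j-1}$ into each. We spread the test over the bottom face of the large cube, with $\PP$ tensors per point. All new wires end on tensors of this test or of the tests $\chi_{j-1}$, which lie on the bottom faces of the subcubes. A vertical line meets $B+4$ subcubes and hence contains $\PP$ endpoints. By (F2), the new wires add $\PP$ to the load. The contributions of the $J+1$ levels add up, so the total load is $\PP$. This proves the statement.

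Finally, $(B+4)^J\le e^{4J/B}B^J=O(Bw)$. After shrinking, $\mathcal T_J$ has a layout of load $\PP$ in a cube of side $w$.

\subsubsection{Assembling the network}\label{sec:assembly}

We place one copy of $\mathcal T_J$ over each window. The boundary of a window may carry $K$ events, which is too many for a box of level $J$. We therefore move the boundaries, again according to the census.

For $\rho=0,\dots,w-1$, let $W^\rho$ be the window $W$ enlarged by $\rho$ sites on all sides. The sets of bonds leaving the cubes $W^\rho$ are disjoint for different $\rho$. They are assigned to $W$ or to adjacent windows, and so carry at most $3^\nu K$ events in total. Let $\rho(W)$ be the least $\rho$ for which the number of events on these bonds is minimal. This number is at most $3^\nu K/w$.

Order the windows lexicographically. Let $X_W$ be the set of sites of $Y$ that lie in $W^{\rho(W)}$ and in the enlarged cube of no earlier window. These sets partition $Y$. Each fits into a cube of side $3w$ and has at most $3^\nu K$ inner events. A bond with exactly one end in $X_W$ crosses the boundary of the enlarged cube of one of the at most $5^\nu$ windows around $W$. There are thus at most $15^\nu K/w$ side events. By Eq.~\eqref{K}, a sufficiently large constant $c_0$ makes the restriction of any history in Eq.~\eqref{hist} to $X_W$ a filling of a box $\beta_W$ of level $J$.

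Let $\chi_W$ test the following conditions.
\begin{itemize}
\item The census $m$ has at most $K$ events in $W$.
\item The code $\beta_W$ is valid at level $J$. It has the sites $X_W$, the interval $(0,RE]$, and the configurations given by $\sigma$ and $\sigma'$.
\item The census of $\beta_W$ and the counts of its side events agree with $m$.
\item The boxes $\beta_W$ and $\beta_{W'}$ list the same events on the bonds between $X_W$ and $X_{W'}$.
\end{itemize}
Histories restrict and recombine uniquely, as in the proof of Eq.~\eqref{rec}. For the censuses in Eq.~\eqref{hist} this gives
\begin{equation}\label{top}
\mathcal N(R,m,\sigma,\sigma')=\sum_{(\beta_W)}\prod_W\chi_W\,Z(\beta_W),
\end{equation}
while the right-hand side vanishes for all other censuses.

Apart from $R$, the test $\chi_W$ reads only data from windows at bounded distance from $W$. It has $\PP w^\nu$ tensors, which we spread over the bottom face above $W$. There we also place the bits of the numbers $m_{b\mu}$ assigned to $W$, the weights $g_{b\mu}^{\,m_{b\mu}}$, and tensors that convert the open indices into bits. The wires needed by $\chi_W$ are routed by (F2) in a cube of side $O(w)$ around $W$. These cubes overlap only a bounded number of times, also between different blocks, so the load remains $\PP$.

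It remains to supply $R$ and the factor $\gamma_RR^{-|m|}$. We lead a bundle of $O(\ln2L)$ wires along a path that visits each of the $pw^{\nu+1}$ points in the lowest $w$ layers over $Y$ once. The bundle carries a number $R\in\{1,\dots,Q\}$, a number $k$, and a running sum. Each window reads $R$ at one point of the path, and adds its number of events to the running sum there. The sum is required to start at $0$ and to end at $k$, which enforces $k=|m|$.

Since $Q=O(pw^{\nu+1})$, we can distribute the values $R_0=1,\dots,Q$ over the path with $O(1)$ values per point. For each of them, $\PP$ tensors test whether $R=R_0$ and in that case contribute $\gamma_{R_0}R_0^{-k}$. All auxiliary bits are determined by $R$, $m$, the codes and the open indices, so nothing is counted twice. By Eqs.~\eqref{hist} and \eqref{top}, the contraction equals $\bra{\sigma'}G\ket\sigma$.

Doing this for all blocks represents each of the $3^\nu T$ factors with height $O(w)$ and load $\PP$. We close the open indices of the idle sites with a fixed basis state, which does not increase the error. Since $\PP w=O(L)=O(n)$, fact (F3) applies to each factor and gives bounded load and height $\PP w$. Stacking the factors yields bounded bond dimension and
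\[
M\le 3^\nu\,T\,\PP w\le\PP\,(t+w).
\]
This proves (A).

\subsection{Optimality of the height}\label{sec:lower}

Lower bounds from the linear growth of entanglement go back to Ref.~\cite{SWVC08}. Reference~\cite{MKVK} obtains the exponent $1/2$ across a single cut, using exponentially decaying interactions. For completeness we derive (B), which needs nearest-neighbor interactions and the dependence on $N$ and $\nu$. It suffices to use two levels per site.

Let $q\ge2$ be an integer with $2q\le n$. Appendix~\ref{app:chain} describes a chain of $2q$ qubits and an initial product state with two properties. At time $t$, all $2^q$ eigenvalues of the reduced state of the left half are at least $(2q)^{-2q^2}$. If $q\le t/2$, they are all equal.

We pack $\Lambda$ with $\Gamma\ge N/(4q)^\nu$ disjoint cells of shape $2q\times q\times\dots\times q$. Each cell holds $q^{\nu-1}$ parallel copies of this chain, and there are no other interactions. The evolved state $\psi$ is a product over the cells and the remaining sites.

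Suppose that $4\nu M\log_2D\le q$. The left half of a cell is a cube of side $q$, and at most $2\nu q^{\nu-1}M$ bonds of the network leave the columns over it. The Schmidt rank of $\phi$ between this cube and its complement is therefore at most $2^{q^\nu/2}$. This is at most half the dimension of the cube's Hilbert space.

Let $\Pi$ be the projector onto the support of the reduced state of $\phi$ on the cube. Applied to the state of the cell, $\Pi$ retains at most a fraction $1-\xi$ of the squared norm, where
\[
\xi=(2q)^{-2q^{\nu+1}}\ \text{ in general},\qquad \xi=\tfrac12\ \text{ if } q\le t/2 .
\]
Since $\Pi\phi=\phi$, contracting $\phi$ with the state of this cell multiplies its squared norm by at most $1-\xi$. The contraction acts outside all other cells and so does not increase their Schmidt ranks. Repeating the argument for every cell gives
\[
|\langle\psi|\phi\rangle|^2\le(1-\xi)^\Gamma\|\phi\|^2 .
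\]
On the other hand, $\|\phi-\psi\|\le\epsilon$ implies $|\langle\psi|\phi\rangle|^2\ge(1-\epsilon^2)\|\phi\|^2$. Hence
\begin{equation}\label{contra}
1-\epsilon^2\le(1-\xi)^\Gamma .
\end{equation}

For $q=\lfloor t/2\rfloor$ this is impossible, because $\epsilon\le1/2$. For general $q$, Eq.~\eqref{contra} implies $\Gamma\xi\le2\epsilon^2\le\epsilon$, and therefore
\[
\ln(N/\epsilon)\le\nu\ln4q+2q^{\nu+1}\ln2q .
\]
As $t\le n$, the left-hand side is at least $L/2$. The inequality thus fails for $q=\lfloor c_1(L/\ln2L)^{1/(\nu+1)}\rfloor$ with a small constant $c_1>0$.

Both choices of $q$ satisfy $2q\le n$. Taking the larger one gives $M\log_2D>q/(4\nu)$. If both are below $2$, the right-hand side of Eq.~\eqref{lower} is at most $1$ for large $c$, and there is nothing to prove. This establishes (B).

\section{Applications}\label{sec:app}

\subsection{Compressing polynomials of the Hamiltonian}

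Reference~\cite{HND} suggests merging successive rows of a CTS variationally. For polynomials of a nearest-neighbor Hamiltonian, our construction gives an exact compression.

\medskip
\noindent\emph{Every polynomial $\sum_{k=0}^K\alpha_kH^k$ with $1\le K\le N$ is exactly a network of bounded bond dimension and height $K^{1/(\nu+1)}\,{\rm polylog}\,N$.}
\medskip

To prove this, take the whole (padded) lattice as a single block, with $w=\lceil K^{1/(\nu+1)}\rceil$ and $Q=K+1$. Let $g_{b\mu}$ be the matrix elements of $h_b$. All words have length at most $K$, so the limit per window holds automatically. Along the path of Sec.~\ref{sec:assembly} we require $k\le K$, and store the additional factors $\alpha_kk!$ in the same way as the $\gamma_R$. By Eq.~\eqref{rich}, each word of length $k$ then receives the weight $\alpha_k$.

All numbers now have $O(\ln 2N)$ bits, so we use $B=\lceil\ln2N\rceil+1$, and $\PP$ becomes ${\rm polylog}\,N$. Fact (F3) applies because $w=O(n^{\nu/(\nu+1)})$. For a chain, the $K$ rows obtained by multiplying the linear factors of the polynomial are thus replaced by $\sqrt K\,{\rm polylog}\,N$ rows.

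\subsection{Interpretation as an operator with large effective dimension}

Contracting each column turns the network of (A) into an MPO, or its higher-dimensional analogue, with bond dimension $D^M$. For $\nu=1$ this recovers the scaling of Ref.~\cite{MKVK} for nearest-neighbor interactions. The gain lies in the size of the description. The number of parameters per site is $O(M)$, in place of $e^{O(M)}$.

Statement (A) concerns the description only. For a chain, expectation values of product observables can be read out column by column with $Ne^{O(M)}$ arithmetic operations. We claim no faster contraction, and contracting two-dimensional networks is hard in general \cite{SWVC07}.

\subsection{Comparison with quantum circuits}

Fix $t$ and a sufficiently small $\epsilon$ as in Ref.~\cite{Shen}, where it is shown that every nearest-neighbor circuit for the evolution of the uniform XXZ model has depth $\Omega(\ln N/\ln\ln N)$. For the same operator, Eq.~\eqref{upper} gives the height
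\[
M=(\ln N)^{1/(\nu+1)}\,{\rm poly}(\ln\ln N).
\]
No unitary simulation algorithm, inserted into the network layer by layer, can therefore reach this height. The saving is possible because the tensors need not be unitary and the vertical direction need not represent time.

\section{Summary and outlook}

We have shown that concatenated tensor network states of constant bond dimension describe the evolution under nearest-neighbor Hamiltonians with height $t+L^{1/(\nu+1)}$, up to a power of $\ln L$, and that this height is necessary in the same sense. The construction is explicit. The Hamiltonian enters only through one-index tensors that hold powers of its matrix elements. Everything else is a fixed hierarchy of Boolean tests and rational weights.

The factor ${\rm polylog}\,L$ between Eqs.~\eqref{upper} and \eqref{lower} remains open, and we have not optimized its exponent. The constants are large, and Eq.~\eqref{rich} involves strong cancellations. The network therefore shows what the state class can hold, and is not meant as a numerical scheme. Time independence is used in an essential way, since it makes the weight of a history a function of its census. It would be interesting to know which driven systems, and which thermal and ground states, have descriptions of similar height.

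\appendix

\section{Routing and folding of networks}\label{app:layout}

\emph{Proof of (F2).} Let the cube have side $a$. Wires with both ends on the same vertical line are routed along that line. The other wires form a multigraph of degree at most $C$ on the set of vertical lines. Greedy edge coloring splits it into at most $2C$ matchings.

Each matching defines a permutation of the $\nu$-dimensional bottom face. Every permutation of such a grid is a product of at most $(2\nu-1)a$ rounds of exchanges along disjoint edges \cite{ACG}. We carry out at most $2\nu-1$ rounds in each horizontal layer, from the bottom to the top. A wire descends from its first endpoint to the bottom, follows the exchanges to the top, and descends to its second endpoint. Each matching adds $O(1)$ to the load, which proves (F2).

\emph{Proof of (F3).} Any part of a layout that lies outside $\Lambda$ can be folded back by repeated reflections at the boundary. If it extends only $O(n)$ beyond $\Lambda$, the load grows by a constant factor. We do this at the beginning and again at the end.

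First we replace each grid point by a cube of side $C$, and put its tensors on distinct points of the main diagonal of this cube. We label the wires on each original edge by distinct numbers $i\le C$. Wire $i$ runs straight from the $i$th diagonal point of one cube to the $i$th diagonal point of the next. The open indices of site $x$ are led to the corner of their cube, which lies on the vertical line over $Cx$. The connections that remain inside a cube join diagonal points, with $O(1)$ endpoints at each. By (F2) they can be routed with bounded load. We now have bounded load, side $Cn$ and height $Ch$.

Next we restore the width in the first direction. Let $S$ be the current height. Denote a point by $(u,y,z)$, where $u$ is its first coordinate, $y$ collects the other horizontal coordinates, and $0\le z<S$ is the vertical one. Write $u=rCS+u'$ with $0\le u'<CS$, and map
\[
(u,y,z)\mapsto(rS+z,\;y,\;u').
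\]
This cuts the layout into segments of length $CS$ and stands them upright next to each other.

Neighbors remain neighbors, except across the cuts. A cut wire has to be led from $(rS+z,y,CS-1)$ to $((r+1)S+z,y,0)$. It descends to height $z$, moves $S$ steps horizontally, and descends to height $0$. Wires with different $z$ use different rows and different vertical lines, so the load stays bounded. Before applying the map, we extend the open indices of site $x$ vertically to the height $z=x_1\bmod S$. Since they have $u=Cx_1$, their first coordinate after the map is exactly $x_1$.

The new layout has height $CS$, and its width in the first direction is less than $n+S$. Repeating this in all $\nu$ directions gives bounded load and height $C^{\nu+1}h$, with each open index over its own site. The layout extends at most $C^\nu h=O(n)$ beyond $\Lambda$, and folding this part back completes the proof.

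\section{Entanglement spectrum of a modulated chain}\label{app:chain}

On $2q$ qubits consider the perfect state transfer Hamiltonian \cite{CDEL}
\[
H=\frac{\theta}{2t}\sum_{x=1}^{2q-1}\sqrt{x(2q-x)}\,\big(\ket{01}\bra{10}+\ket{10}\bra{01}\big)_{x,x+1},
\qquad\theta=\min\{\pi/2,\,2t/q\}.
\]
Each term has norm at most $\theta q/(2t)\le1$. Since $t\ge1$, we also have $\sin\theta\ge1/q$. We start from $\ket{1010\dots10}$. For $\theta=\pi/2$ this quench is known to entangle the two halves maximally \cite{ABB}.

After a Jordan-Wigner transformation, the one-particle evolution is $e^{-i\theta S_1}$. Here $S_1$ is the first component of a spin $q-1/2$ whose $S_3$ eigenstates are the sites. The initial state is the Slater determinant with one-particle projector $(1+\Sigma)/2$, where $\Sigma={\rm diag}(1,-1,1,\dots)$ anticommutes with $S_1$. At time $t$ the projector is
\[
P=\tfrac12\big(1+e^{-2i\theta S_1}\Sigma\big).
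\]
Let $P_{\rm ll}$ be its block on the left half, with eigenvalues $\lambda_1,\dots,\lambda_q$. Let $P_{\rm rl}$ be the block that maps the left half to the right half. From $P^2=P$ we get $P_{\rm ll}(1-P_{\rm ll})=P_{\rm rl}^\dagger P_{\rm rl}$.

Up to a sign, $\det(2P_{\rm rl})$ is the amplitude with which the rotation $e^{-2i\theta S_1}$ takes $q$ fermions filling the left half to $q$ fermions filling the right half. These two states are the unique $q$-fermion states with the extreme values $\pm q^2/2$ of the total $S_3$. They are thus the two ends of one multiplet of spin $q^2/2$, and the amplitude has modulus $(\sin\theta)^{q^2}$. Therefore
\begin{equation}\label{spec}
\prod_{i=1}^q\lambda_i(1-\lambda_i)=4^{-q}(\sin\theta)^{2q^2}\ge(2q)^{-2q^2}.
\end{equation}

The $2^q$ eigenvalues of the reduced state of the left half are the products containing one factor $\lambda_i$ or $1-\lambda_i$ for each $i$ \cite{Pes}. Each of them is at least the product in Eq.~\eqref{spec}. If $q\le t/2$, then $\theta=\pi/2$, and Eq.~\eqref{spec} forces $\lambda_i=1/2$ for all $i$. These are the two properties used in Sec.~\ref{sec:lower}.

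\end{document}
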